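\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbP}{\mathbb P}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbF}{\mathbb F}
\newcommand{\mcM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

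\title[Exact differentials and $r$-spin intersection numbers]{Exact differentials and the Lorentzian property of $r$-spin intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moduli space of curves, Witten's class, Lorentzian polynomial, Cartier operator}
\subjclass[2020]{14H10, 14G17, 14C17}

\begin{abstract}
K.~Liu, K.~Wei and H.~Xu conjectured that the descendant integrals of Witten's $r$-spin class are the normalized coefficients of a Lorentzian polynomial. We prove this in every genus, for every odd prime $r$, under an explicit condition on the labels. In genus $g$ the condition holds if all labels are at most $r/3$ and at least $3g-1$ of them are non-zero. It also holds for arbitrary labels, once sufficiently many markings with the label $1$ are present. In the same range we obtain the balancing conjecture of K.~Liu, R.~Vakil and H.~Xu for pairs of equal labels. The main step is an irreducibility theorem for moduli spaces of exact differentials in characteristic~$r$.
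\end{abstract}

\maketitle

\section{Introduction}

The $r$-spin intersection numbers were introduced by E.~Witten~\cite{Wit93}. Fix $r\ge 2$, integers $g\ge 0$ and $n\ge 1$ with $2g-2+n>0$, and a list $\ba=(a_1,\ldots,a_n)$ of labels $0\le a_i\le r-2$. Put
\begin{gather}\label{eq:c and d}
c:=\frac{(r-2)(g-1)+\sum a_i}{r},\qquad d:=3g-3+n-c.
\end{gather}
Witten's class $W_{g,n}(\ba)\in H^{2c}(\oM_{g,n},\mbQ)$ is a class on the moduli space of stable curves. It is zero unless $c$ and $d$ are non-negative integers. Its descendant integrals
$$
\Big\langle\prod_{i=1}^n\tau_{e_i,a_i}\Big\rangle_g:=\int_{\oM_{g,n}}W_{g,n}(\ba)\prod_{i=1}^n\psi_i^{e_i}
$$
are collected in the homogeneous polynomial
$$
F_{g,\ba}(t_1,\ldots,t_n):=\sum_{e_1+\ldots+e_n=d}\Big\langle\prod_{i=1}^n\tau_{e_i,a_i}\Big\rangle_g\prod_{i=1}^n\frac{t_i^{e_i}}{e_i!}=\frac{1}{d!}\int_{\oM_{g,n}}W_{g,n}(\ba)\Big(\sum_{i=1}^nt_i\psi_i\Big)^d.
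$$

\bigskip

For $r=2$ Witten's class equals $1$. The classes $\psi_i$ are nef, so the integrals obey the Khovanskii--Teissier inequalities. This was used by J.~Schmitt~\cite{Sch25} to find the largest of them. B.~Hashemi~\cite{Has26} treated $\psi$-, $\kappa$- and $\lambda$-classes together, by means of the Lorentzian polynomials of P.~Br\"and\'en and J.~Huh~\cite{BH20}. For general $r$, K.~Liu, K.~Wei and H.~Xu proposed the following statement.

\begin{conjecture}[{\cite[Conjecture 1.1]{LWX26}}]\label{conjecture:Lorentzian}
The polynomial $F_{g,\ba}$ is Lorentzian or zero.
\end{conjecture}

They also recorded an older conjecture, which K.~Liu, R.~Vakil and H.~Xu made while working on~\cite{LVX17}. Here $P$ is any product of further insertions.

\begin{conjecture}[{\cite[Conjecture 1.2]{LWX26}}]\label{conjecture:balancing}
If $q\ge s+2$, then $\langle\tau_{s,a}\tau_{q,b}P\rangle_g\le\langle\tau_{s+1,a}\tau_{q-1,b}P\rangle_g$.
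\end{conjecture}

In~\cite{LWX26} Conjecture~\ref{conjecture:Lorentzian} is proved for $c\le 1$, for $g\le 1$ and $r\le 5$, and for $g=0$ when at most three labels differ from $0$ and $r-2$. It is also proved there for some lists of small degree in genus $g\le 1$, extended by zeros, and for $g$ sufficiently large in terms of $r$ and $n$. The cases with $g\le 4$, $n\le 6$ and $r\le 10$ are checked by computer. For fixed $g\ge 2$ and $r\ge 3$, these results reach only finitely many values of~$c$.

\bigskip

In this paper we prove Conjecture~\ref{conjecture:Lorentzian} for every odd prime $r$ and every $g$, provided that there are enough markings with small non-zero labels. There is no bound on $c$, on $n$ or on the descendant degrees. For example, it suffices that all labels are at most $r/3$ and that at least $3g-1$ of them are non-zero. It also suffices that the labels equal to $1$ outnumber the labels greater than $1$ by at least $2g$. In these cases Conjecture~\ref{conjecture:balancing} follows for $a=b$.

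We do not settle either conjecture in full. The argument says nothing about composite~$r$, about lists with too few small labels, or about Conjecture~\ref{conjecture:balancing} for $a\ne b$.

\bigskip

The idea is to replace Witten's class by an irreducible variety in characteristic $p=r$. This variety parametrizes pointed curves with an exact differential whose divisor is congruent to $\sum a_ix_i$ modulo $p$. Such differentials go back to H.~Tango~\cite{Tan72}. Their moduli space was constructed by Y.~Wakabayashi~\cite{Wak20}, under the names of pre-Tango structures and dormant generic Miura opers. He established its smoothness and computed its dimension. The factorization along the boundary, which we also use, is familiar from S.~Mochizuki's theory of dormant indigenous bundles~\cite{Moc99}. We include proofs of these facts in the form that we need. The class of the moduli space is then identified by the uniqueness theorem of R.~Pandharipande, A.~Pixton and D.~Zvonkine~\cite{PPZ15}.

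An effective representative is not enough for our purpose, because a sum of Lorentzian polynomials need not be Lorentzian. The main point of the paper is therefore the irreducibility of the moduli space. To prove it, we let the markings with small labels collide. The resulting space is Cohen--Macaulay and connected, and its branches in codimension one can be listed.

\subsection*{Plan of the paper}

Section~\ref{section:background} recalls the facts about Witten's class and Lorentzian polynomials that we use. The main result, Theorem~\ref{theorem:main}, and its corollaries are stated in Section~\ref{section:main result}. In Section~\ref{section:exact connections} we represent Witten's class by the moduli space of exact connections. In Section~\ref{section:irreducibility} we prove that this space is irreducible and deduce the theorem.

\section{Witten's class and Lorentzian polynomials}\label{section:background}

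This section contains the two results from the literature on which the paper rests.

\subsection{Witten's class}

The classes $W_{g,n}(\ba)$ form a cohomological field theory with unit. This means that they are equivariant under permutations of the markings and have the following properties.
\begin{itemize}
\item[(i)] The pullback of $W_{g,n}(\ba)$ under a gluing map with one node equals
$$
\sum_{b+b'=r-2}W_{g-1,n+2}(\ba,b,b')\qquad\text{or}\qquad\sum_{b+b'=r-2}W_{g_1,n_1+1}(\ba_1,b)\otimes W_{g_2,n_2+1}(\ba_2,b'),
$$
according as the node is non-separating or separating.
\item[(ii)] The class $W_{g,n+1}(\ba,0)$ is the pullback of $W_{g,n}(\ba)$ under the forgetful map.
\end{itemize}
Moreover, for $r\ge 3$,
\begin{gather}\label{eq:initial conditions}
W_{0,3}(a_1,a_2,a_3)=\delta_{a_1+a_2+a_3,r-2},\qquad\int_{\oM_{0,4}}W_{0,4}(1,1,r-2,r-2)=\frac{1}{r}.
\end{gather}

\begin{theorem}[\cite{Wit93,PPZ15}]\label{theorem:uniqueness}
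Let $r\ge 3$. Any equivariant system of classes in $H^{2c}(\oM_{g,n},\mbC)$, with $c$ given by~\eqref{eq:c and d}, that satisfies \textup{(i)}, \textup{(ii)} and~\eqref{eq:initial conditions} coincides with $W_{g,n}(\ba)$.
\end{theorem}

In genus $0$ this is due to Witten. The extension to all genera in~\cite{PPZ15} is based on C.~Teleman's classification of semisimple field theories~\cite{Tel12}.

\subsection{Lorentzian polynomials}

A homogeneous polynomial of degree $d\ge 2$ is strictly Lorentzian if all its coefficients are positive and each of its partial derivatives of order $d-2$ is a quadratic form of signature $(+,-,\ldots,-)$. A polynomial is Lorentzian if it is a limit of strictly Lorentzian ones. For $d\le 1$ one only asks that the coefficients be non-negative. In particular, we count the zero polynomial as Lorentzian.

\begin{theorem}[{\cite[Theorem 4.6]{BH20}}]\label{theorem:volume}
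Let $H_1,\ldots,H_n$ be nef $\mbQ$-divisors on an irreducible projective variety $Y$ of dimension $d$ over an algebraically closed field. Then $\int_Y(\sum t_iH_i)^d$ is a Lorentzian polynomial.
\end{theorem}

The Lorentzian property survives differentiation and setting a variable to zero. A polynomial $\sum_sA_s\frac{t_1^st_2^{m-s}}{s!(m-s)!}$ is Lorentzian exactly when the sequence $(A_s)$ is non-negative and log-concave and has no internal zeros~\cite[Example 2.26]{BH20}.

\section{Light markings and the Lorentzian property}\label{section:main result}

Let us call a set of markings $J\subset\{1,\ldots,n\}$ \emph{light} if $a_j>0$ for all $j\in J$ and
\begin{gather}\label{eq:light}
a_i+a_j<r\quad(j\in J,\ i\ne j),\qquad a_i+a_j+a_l\le r\quad(j,l\in J,\ \text{$i,j,l$ distinct}).
\end{gather}
In both inequalities the marking $i$ may or may not belong to $J$. From now on we assume that $c$ and $d$ are non-negative integers whenever we speak of $F_{g,\ba}$.

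\begin{theorem}\label{theorem:main}
Let $r$ be an odd prime. If there is a light set $J$ with $|J|>c+g$, then the polynomial $F_{g,\ba}$ is Lorentzian.
\end{theorem}

We give the proof in Section~\ref{section:irreducibility}. Here we draw two consequences.

\begin{corollary}\label{corollary:two cases}
Let $r$ be an odd prime. The hypothesis of Theorem~\ref{theorem:main} is satisfied, and so Conjecture~\ref{conjecture:Lorentzian} holds, in each of the following cases.
\begin{itemize}
\item[(a)] All labels are at most $r/3$, and at least $3g-1$ of them are non-zero.
\item[(b)] At least $2g+m$ labels are equal to $1$, where $m$ is the number of labels greater than $1$.
\end{itemize}
\end{corollary}
\begin{proof}
We have $c+g=2g-1+\frac{1}{r}\left(\sum a_i-2g+2\right)$.

In case (a) the set $J$ of markings with non-zero labels is light. If $g\ge 1$, then $c+g\le 2g-1+|J|/3<|J|$. If $g=0$, then $c\le(|J|-1)/3<|J|$.

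In case (b) the set $J$ of markings with the label $1$ is light, since all labels are at most $r-2$. We have
$$
r(|J|-c-g)\ge(r-1)(|J|-2g+1)-1-m(r-2)\ge r-2+m>0.\qedhere
$$
\end{proof}

\begin{corollary}\label{corollary:balancing}
Under the hypothesis of Theorem~\ref{theorem:main}, fix $P=\prod_{i\ge 3}\tau_{e_i,a_i}$, and put $m:=d-\sum_{i\ge 3}e_i$ and $A_s:=\langle\tau_{s,a_1}\tau_{m-s,a_2}P\rangle_g$. Then $A_s\ge 0$ and $A_s^2\ge A_{s-1}A_{s+1}$. If $a_1=a_2$, then $A_s\le A_{s+1}$ for $2s<m$, so Conjecture~\ref{conjecture:balancing} holds for this pair of markings.
\end{corollary}
\begin{proof}
We argue as in~\cite[Section 2]{LWX26}. Differentiate $F_{g,\ba}$ exactly $e_i$ times in $t_i$ and set $t_i=0$, for each $i\ge 3$. The result is Lorentzian, so $(A_s)$ is non-negative and log-concave and has no internal zeros. Such a sequence is unimodal. If $a_1=a_2$, it also satisfies $A_s=A_{m-s}$, and hence it does not decrease on its first half.
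\end{proof}

\section{Witten's class and exact connections}\label{section:exact connections}

For the rest of the paper $r=p$ is an odd prime, and all schemes and stacks are over $k:=\overline{\mbF}_p$. In this section the labels are arbitrary. We write $\Phi\colon C\to C^{(1)}$ for the relative Frobenius morphism of a family of curves.

\subsection{Exact connections}

Let $(C\to S;x_1,\ldots,x_n)$ be a stable curve. Put $\Omega:=\omega_{C/S}(\sum x_i)$ and $\Theta:=\Omega^\vee$. By a connection on a vector bundle we always mean an $\mcO_S$-linear connection with values in $\Omega$. Its $p$-curvature sends a section $\partial$ of $\Theta$ to the $\mcO_C$-linear operator $\nabla_\partial^p-\nabla_{\partial^p}$ (see~\cite[Section 5]{Kat70}).

A connection $\nabla$ on the line bundle $\Omega$ defines a connection on $\mcE:=\mcO_C\oplus\Omega$ by
$$
\nabla(f,\alpha):=(df-\alpha,\nabla\alpha).
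$$
We call $\nabla$ \emph{exact} if the $p$-curvature of $\mcE$ vanishes. This can be checked away from the special points, that is, the markings and the nodes.

\'Etale locally $\Omega$ has a generator $\eta=dz/z$. Near a marking $z$ is its local equation, near a node the curve is given by $zw=t$ with $t\in\mcO_S$, and near any other point we take $z$ to be invertible. The dual generator $\partial$ of $\Theta$ satisfies $\partial^p=\partial$. If $\nabla_\partial\eta=-u\eta$, then $\nabla_\partial$ acts on $\mcE$ by
\begin{gather}\label{eq:operator}
(f,h)\mapsto(\partial f-h,\ \partial h-uh).
\end{gather}
Exactness means that $\nabla_\partial^p=\nabla_\partial$. In this case $\mcE$ is the direct sum of the eigenspaces of $\nabla_\partial$ with eigenvalues in $\mbF_p$, and the projectors are polynomials in $\nabla_\partial$. Applying Jacobson's formula to the second component, we also get
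\begin{gather}\label{eq:Jacobson}
u^p+\partial^{p-1}u-u=0.
\end{gather}

\begin{lemma}\label{lemma:local form}
Let $S$ be the spectrum of a local Artin $k$-algebra with residue field $k$, and let $x\in C(k)$. The connection $\nabla$ is exact near $x$ if and only if, \'etale locally at $x$, there are $b\in\mbF_p^*$ and invertible functions $U,V$ such that
\begin{gather}\label{eq:local form}
U=bV+\partial V,\qquad u=b+\frac{\partial U}{U}.
\end{gather}
If $x$ is a special point, then $b=u(x)$.
\end{lemma}
\begin{proof}
Equations~\eqref{eq:local form} say that $(V,U)$ is an eigenvector of~\eqref{eq:operator} with the eigenvalue $-b$. If they hold, the $p$-curvature kills the basis $(1,0)$, $(V,U)$, and so $\nabla$ is exact.

Conversely, let $\nabla$ be exact. Suppose first that $x$ is special. Then $\partial$ takes values in the maximal ideal of $x$, and~\eqref{eq:operator} induces the operator $(f,h)\mapsto(-h,-u(x)h)$ on the fiber of $\mcE$ at $x$. This operator is non-zero and diagonalizable with eigenvalues in $\mbF_p$. Hence $b:=u(x)\in\mbF_p^*$. Lift its eigenvector $(1,b)$ to a section of $\mcE$ and project to the eigenspace of $-b$. This gives $(V,U)$.

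If $x$ is not special, one of the eigencomponents $(V,U)$ of $(0,1)$ has $U$ invertible. After multiplying it by a power of $z$, we may assume that its eigenvalue $-b$ is not zero. If $V$ is not invertible, we add the eigenvector $(z^{-b},0)$.
\end{proof}

Let $\nabla$ be exact, with $S$ of finite type over $k$. Along a marking, or along a section of nodes with a chosen branch, equation~\eqref{eq:Jacobson} becomes $u^p=u$. So $u$ is locally constant there, and by the lemma it equals $a+1$ for some $0\le a\le p-2$. We call $a$ the \emph{label} of $\nabla$ at this marking or branch. Exchanging the branches of a node changes the signs of $\partial$ and $u$. Therefore the two labels at a node add up to $p-2$.

Denote by $\mcT_{g,n}(\ba)$ the stack of stable curves with an exact connection that has the label $a_i$ at $x_i$. Let $\rho\colon\mcT_{g,n}(\ba)\to\oM_{g,n}$ be the forgetful map, and let $\mcT^\circ_{g,n}(\ba)$ be the preimage of $\mcM_{g,n}$.

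The $k$-points of $\mcT^\circ_{g,n}(\ba)$ have a simple description. By Cartier's theorem~\cite[Theorem 5.1]{Kat70}, a connection on a smooth curve is exact if and only if $\mcE$ has a rational horizontal section $(f,\alpha)$ with $\alpha\ne 0$. Then $\alpha=df$, and $\alpha$ determines $\nabla$. Thus the exact connections with the labels $\ba$ correspond to the non-zero exact rational differentials $\alpha$ with
\begin{gather}\label{eq:divisor}
\Div\alpha\equiv\sum a_ix_i\pmod p,
\end{gather}
taken up to multiplication by $p$-th powers of rational functions.

\subsection{The moduli space}

The next statement is essentially due to Wakabayashi~\cite{Wak20}.

\begin{proposition}\label{proposition:smooth}
The map $\rho$ is representable and finite. The stack $\mcT_{g,n}(\ba)$ is smooth, and $\mcT^\circ_{g,n}(\ba)$ is dense in it. If it is not empty, then $c$ is an integer and every component has dimension~$d$.
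\end{proposition}
\begin{proof}
The connections on $\Omega$ are the splittings of an exact sequence of vector bundles on a projective flat family. They are therefore parametrized by an affine scheme of finite type over the base. Exactness and the values of the labels are closed conditions. For finiteness it remains to check the valuative criterion. Consider a stable curve over a discrete valuation ring with uniformizer $\varpi$, and an exact connection on its generic fiber. Suppose that in some chart $u=\varpi^{-m}v$, where $m>0$ and $v$ is regular and not divisible by $\varpi$. Then~\eqref{eq:Jacobson} shows that $\varpi$ divides $v^p$. This is impossible, since the special fiber is reduced. So the connection extends.

Now fix a $k$-point $(C_0,\nabla)$. The dual connection on $\Theta$ is a map $\nabla\colon\Theta\to\Theta\otimes\Omega=\mcO$, given by $\nabla(h\partial)=\partial h+uh$. Put
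$$
D:=d\circ\nabla\colon\Theta\to\Omega,\qquad\mcG:=\ker D,\qquad\mcK:=\operatorname{im}D.
$$
The map $D$ is linear over $p$-th powers, so $\mcG$ and $\mcK$ are coherent sheaves on $C_0^{(1)}$. In particular, $H^2(\mcG)=0$, and the map $H^1(\Theta)\to H^1(\mcK)$ is surjective. The Lie derivative of a horizontal differential $\alpha$ along $\xi\in\Theta$ equals $(\nabla\xi)\alpha$. Hence the infinitesimal automorphism $\xi$ changes the connection by $D\xi$, up to a universal sign.

Let $A'\to A$ be a surjection of local Artin algebras with one-dimensional kernel. Take a deformation $(C,\nabla)$ of our point over $A$, and any lift $C'$ of the pointed curve $C$ to $A'$. Locally $\nabla$ lifts to an exact connection on $C'$ with the same labels, because we can lift $V$ in~\eqref{eq:local form}. Let $\nabla'$ and $\nabla''$ be two local exact lifts. Projecting to the eigenspaces of $-b$, we find eigenvectors $(V',U')$ and $(V'',U'')$ for them that lift $(V,U)$. Put $v:=V''-V'$, regarded as a function on $C_0$. Then
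$$
u''-u'=\partial\left(\frac{bv+\partial v}{U}\right)=\partial(\nabla\xi),\qquad\text{where }\xi:=\frac{v}{U}\partial.
$$
So the exact lifts of $\nabla$ to $C'$ form a torsor under $\mcK$. Regluing $C'$ by a class in $H^1(\Theta)$ changes the class of this torsor by the image in $H^1(\mcK)$. We can therefore make the torsor trivial, without changing $C'$ locally at the nodes. This shows that the deformation space of $(C_0,\nabla)$ is formally smooth over the product of the deformation spaces of the nodes. Smoothness of $\mcT_{g,n}(\ba)$ and density of $\mcT^\circ_{g,n}(\ba)$ follow.

Suppose finally that $C_0$ is smooth. Since $H^0(\Theta)=0$, the tangent space is an extension of the kernel of $H^1(\Theta)\to H^1(\mcK)$ by $H^0(\mcK)$. Its dimension is thus $h^1(\mcG)=-\chi(\mcG)$. We have $\nabla(VU^{-1}\partial)=1$, which gives an exact sequence
$$
0\to\Theta^\nabla\to\mcG\xrightarrow{\ \nabla\ }\mcO_{C_0^{(1)}}\to 0.
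$$
The line bundle $\Theta^\nabla$ of horizontal vector fields is locally generated by $z^{p-b}U^{-1}\partial$, where $0<b<p$. Hence $\Phi^*\Theta^\nabla=\Theta\left(-\sum(p-1-a_i)x_i\right)$, and $\deg\Theta^\nabla=c-g+1-n$. So $c$ is an integer and $-\chi(\mcG)=3g-3+n-c=d$.
\end{proof}

\subsection{Its cohomology class}

The stack $\oM_{g,n}$ is smooth and proper over $\mathbb Z$. Fix a prime $\ell\ne p$ and an embedding $\mbQ_\ell\subset\mbC$. Base change and the comparison theorem let us view $\ell$-adic cycle classes on $\oM_{g,n}\otimes k$ as classes in $H^*(\oM_{g,n},\mbC)$. This identification respects gluing maps, forgetful maps, $\psi$-classes and integrals.

\begin{proposition}\label{proposition:class}
We have $\rho_*[\mcT_{g,n}(\ba)]=p^cW_{g,n}(\ba)$.
\end{proposition}
\begin{proof}
We check that the classes $p^{-c}\rho_*[\mcT_{g,n}(\ba)]$ satisfy the assumptions of Theorem~\ref{theorem:uniqueness}. They are equivariant, and they have degree $2c$ by Proposition~\ref{proposition:smooth}. The number $c$ is additive under gluing and is not changed by a marking with the label $0$. So we may ignore the factor $p^{-c}$ in (i) and (ii).

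Consider a family of curves obtained by gluing two markings. The sheaf $\Omega$ pulls back to the corresponding sheaf on the unglued family. A connection descends if and only if the values of $u$ at the two markings are opposite, and exactness is checked away from the node. Hence the fiber product of $\mcT_{g,n}(\ba)$ with a gluing map is
$$
\coprod_{b+b'=p-2}\mcT_{g-1,n+2}(\ba,b,b')\qquad\text{or}\qquad\coprod_{b+b'=p-2}\mcT_{g_1,n_1+1}(\ba_1,b)\times\mcT_{g_2,n_2+1}(\ba_2,b').
$$
It is smooth of the expected dimension $d-1$, so its fundamental class is the Gysin pullback of $[\mcT_{g,n}(\ba)]$. This proves (i).

On a smooth curve, a connection on $\Omega(x_{n+1})$ with $u(x_{n+1})=1$ is the same as a connection on $\Omega$ without a pole at $x_{n+1}$, because $\nabla_\partial(dz)=(1-u)dz$. Therefore $\mcT_{g,n+1}(\ba,0)$ and $\mcT_{g,n}(\ba)\times_{\oM_{g,n}}\oM_{g,n+1}$ agree over $\mcM_{g,n+1}$. This part is dense in both stacks, and (ii) follows.

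On $\mbP^1$ a connection is determined by its labels. If $a_1+a_2+a_3=p-2$, the differential $z^{a_1}(z-1)^{a_2}dz$ is exact, since $a_1+a_2\le p-2$. So $\mcT_{0,3}(a_1,a_2,a_3)$ is one reduced point. For all other triples it is empty, because $d\ne 0$. The space $\mcT_{0,4}(1,1,p-2,p-2)$ has dimension $0$, so it is reduced and lies over $\mcM_{0,4}$. Place the markings at $1,t,0,\infty$. The differential $z^{p-2}(z-1)(z-t)dz$ is exact if and only if the coefficient of $z^{p-1}$ vanishes, that is, if and only if $t=-1$. Thus this space is one point as well. Since $c=1$ in this case, we obtain~\eqref{eq:initial conditions}.
\end{proof}

\section{Irreducibility of the space of exact connections}\label{section:irreducibility}

In this section we prove the following statement, and then deduce Theorem~\ref{theorem:main} from it.

\begin{theorem}\label{theorem:irreducible}
Suppose that $c$ is an integer and that there is a light set $J$ with $|J|>c+g$. Then $\mcT_{g,n}(\ba)$ is non-empty and irreducible.
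\end{theorem}

Let $I$ be the complement of $J$, and put $N:=|J|$. Adding a marking with the label $0$ changes neither $c$ nor the lightness of $J$, and $\mcT^\circ_{g,n+1}(\ba,0)$ maps onto $\mcT^\circ_{g,n}(\ba)$. So we may assume that $|I|\ge 3$. Put $e:=c-g+1$. Then
$$
2g-2+pe=\sum a_i\ge N\ge 2g+e,
$$
and therefore
\begin{gather}\label{eq:bounds}
e\ge 1,\qquad N\ge 2g+1.
\end{gather}

\subsection{Letting the light markings collide}

Let $\mcX$ be the stack over $\mcM_{g,I}$ whose fiber over $(C;(x_i)_{i\in I})$ is the fiber product of the maps
$$
C^J\to\Pic^{pe}(C),\quad(x_j)_{j\in J}\mapsto\omega_C^{-1}\Big(\sum_{i=1}^na_ix_i\Big),\qquad\text{and}\qquad\Phi^*\colon\Pic^e(C^{(1)})\to\Pic^{pe}(C).
$$
The points $x_j$, $j\in J$, may now coincide with each other and with the points $x_i$, $i\in I$. The map $\Phi^*$ is a translate of the Verschiebung isogeny, so it is finite and flat. Hence $\mcX$ is Cohen--Macaulay of pure dimension $3g-3+n$, and it is proper over $\mcM_{g,I}$.

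A point of $\mcX$ includes a line bundle $M$ of degree $e$ on $C^{(1)}$. It determines, up to a scalar, a section $\alpha$ of $\omega_C\otimes\Phi^*M$ with the divisor $\sum a_ix_i$. The Cartier operator $\Phi_*\omega_C\to\omega_{C^{(1)}}$, whose kernel consists of the exact differentials, gives a linear map
\begin{gather}\label{eq:Cartier}
H^0(C,\omega_C\otimes\Phi^*M)\to H^0(C^{(1)},\omega_{C^{(1)}}\otimes M).
\end{gather}
By~\eqref{eq:bounds}, the space on the right always has dimension $e+g-1=c$. So the image of $\alpha$ is a section of a vector bundle of rank $c$ on $\mcX$. Let $\mcZ\subset\mcX$ be its zero locus, and let $\mcZ^\circ\subset\mcZ$ be the open part where all $n$ points are distinct.

Write $M=\mcO(G^{(1)})$ for a divisor $G$ on $C$. Then $\alpha$ becomes a rational differential with the divisor $\sum a_ix_i-pG$. Thus a $k$-point of $\mcZ$ consists of $(C;x_1,\ldots,x_n)$ and an exact differential satisfying~\eqref{eq:divisor}, up to $p$-th powers. Away from the markings, $\alpha$ identifies $\omega_C$ with $\Phi^*M^{-1}$, which carries a canonical connection. This works in families and defines a morphism
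$$
\mcZ^\circ_{\mathrm{red}}\to\mcT^\circ_{g,n}(\ba),
$$
which is bijective on $k$-points.

\begin{lemma}\label{lemma:strata}
The stack $\mcZ$ is Cohen--Macaulay of pure dimension $d$, and $\mcZ^\circ$ is dense in it. Outside a closed subset of dimension at most $d-2$, every point of $\mcZ\setminus\mcZ^\circ$ has exactly one group $B$ of coinciding markings, and either $|B|=2$, or $|B|=3$ and $\sum_{i\in B}a_i=p$.
\end{lemma}
\begin{proof}
Stratify $\mcZ$ by the partition of $\{1,\ldots,n\}$ into the groups $B$ of coinciding markings. Each group contains at most one element of $I$. Put $a_B:=\sum_{i\in B}a_i$. An exact differential has no zero of order congruent to $-1$ modulo $p$. So on a non-empty stratum the remainders of the numbers $a_B$ modulo $p$ form a list of labels $\ba'$, say of length $n'$. As above, the reduced stratum maps to $\mcT^\circ_{g,n'}(\ba')$, injectively on $k$-points. By Proposition~\ref{proposition:smooth}, its dimension is at most
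$$
d-\sum_B\nu(B),\qquad\text{where }\nu(B):=|B|-1-\lfloor a_B/p\rfloor.
$$

We now use~\eqref{eq:light}. If $|B|=1$, then $\nu(B)=0$. If $|B|=2$, then $a_B<p$ and $\nu(B)=1$. If $|B|=3$, then $a_B\le p$, so $\nu(B)=1$ for $a_B=p$ and $\nu(B)=2$ otherwise. If $|B|\ge 4$, then $a_B\le p+(|B|-3)(p-2)<(|B|-2)p$, so $\nu(B)\ge 2$. This proves the last assertion, and shows that $\dim\mcZ\le d$ and $\dim(\mcZ\setminus\mcZ^\circ)<d$.

On the other hand, $\mcZ$ is locally defined by $c$ equations in a Cohen--Macaulay stack of pure dimension $d+c$. So every component has dimension exactly $d$ and meets $\mcZ^\circ$, and $\mcZ$ is Cohen--Macaulay.
\end{proof}

\subsection{Connectedness}

We need a fact about weighted Abel--Jacobi maps.

\begin{lemma}\label{lemma:Abel-Jacobi}
Let $C$ be a smooth projective curve of genus $g$ over $k$. Let $N\ge 2g+1$, and let $w_1,\ldots,w_N$ be integers prime to $p$ with greatest common divisor $1$. Then every fiber of the map
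$$
\sigma\colon C^N\to\Pic^{\sum w_j}(C),\qquad(y_1,\ldots,y_N)\mapsto\mcO\Big(\sum w_jy_j\Big),
$$
is irreducible of dimension $N-g$.
\end{lemma}
\begin{proof}
We may assume that $g\ge 1$. A point is critical for $\sigma$ if and only if some non-zero regular differential vanishes at all the $y_j$. So the critical locus has dimension at most $g-1$. In particular $\sigma$ is dominant, and hence surjective. Every component of a fiber has dimension at least $N-g\ge g+1$. It follows that each fiber is a local complete intersection of pure dimension $N-g$, smooth outside codimension $2$. Thus $\sigma$ is flat with normal fibers.

The finite part of the Stein factorization of a proper flat map with geometrically reduced fibers is \'etale~\cite[7.8.10]{EGA3}. The fundamental group of the Jacobian is abelian, and $\pi_1(C)$ maps onto it. Since the $w_j$ have no common divisor, $\sigma$ is surjective on fundamental groups. So the \'etale cover is trivial and the fibers are connected. Being normal, they are irreducible.
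\end{proof}

\begin{lemma}\label{lemma:connected}
The stack $\mcZ$ is non-empty and connected.
\end{lemma}
\begin{proof}
It is proper over the connected stack $\mcM_{g,I}$, so it suffices to prove the same for its fiber $\mcZ_C$ over a $k$-point. Let $\delta$ be the greatest common divisor of the labels $a_j$, $j\in J$. Define $\sigma$ as in Lemma~\ref{lemma:Abel-Jacobi}, with the weights $w_j:=a_j/\delta$. Consider the variety
$$
Q:=\Big\{(L,M)\in\Pic^{\sum w_j}(C)\times\Pic^e(C^{(1)})\ \Big|\ L^{\otimes\delta}\cong\omega_C\Big(-\sum_{i\in I}a_ix_i\Big)\otimes\Phi^*M\Big\}.
$$
It is a coset of the group of pairs $(\lambda,\mu)\in\Pic^0(C)\times\Pic^0(C^{(1)})$ with $\delta\lambda=\Phi^*\mu$. The degree of the isogeny $\Phi^*$ is a power of $p$, and $\delta$ is prime to $p$, so $\Phi^*$ is bijective on $\delta$-torsion points. Hence every such pair has the form $(\Phi^*\mu',\delta\mu')$. Therefore $Q$ is connected.

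There is a proper map $\mcZ_C\to Q$, given by $L=\sigma((x_j)_{j\in J})$. Let us describe its fiber over $(L,M)$. The sections of $L^{\otimes\delta}$ killed by~\eqref{eq:Cartier} define a linear subspace $\Lambda\subset|L^{\otimes\delta}|$ of codimension at most $c$. The fiber is the preimage of $\Lambda$ under the finite map
$$
\sigma^{-1}(L)\to|L^{\otimes\delta}|,\qquad(x_j)_{j\in J}\mapsto\sum_{j\in J}a_jx_j.
$$
By~\eqref{eq:bounds} and Lemma~\ref{lemma:Abel-Jacobi}, the source is an irreducible projective variety of dimension $N-g>c$.

Now recall the connectedness theorem for linear sections, which holds in any characteristic (\cite{FH79}, \cite[Th\'eor\`eme 7.1]{Jou83}). If $f$ is a morphism from an irreducible complete variety $Y$ to a projective space, then the preimage of any linear subspace of codimension less than $\dim f(Y)$ is non-empty and connected. So all fibers of $\mcZ_C\to Q$ are non-empty and connected, and the lemma follows.
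\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{theorem:irreducible}]
By Lemmas~\ref{lemma:strata} and~\ref{lemma:connected}, the stack $\mcZ^\circ$ is not empty, and so neither is $\mcT:=\mcT_{g,n}(\ba)$. Since $\mcT$ is smooth, it suffices to show that it is connected.

Suppose that $\mcT=\mcT_1\sqcup\mcT_2$, with both parts open and non-empty. Let $\mcZ_s$, $s=1,2$, be the closure in $\mcZ$ of the preimage of $\mcT_s$ in $\mcZ^\circ$. Then $\mcZ=\mcZ_1\cup\mcZ_2$, and the two sets are non-empty and have no common component. A connected Cohen--Macaulay scheme cannot be disconnected by removing a closed subset of codimension at least $2$~\cite{Har62}. This follows from a statement about local rings, so it applies to our stack as well. Hence $\mcZ_1\cap\mcZ_2$ has dimension $d-1$. We can therefore choose a $k$-point $\zeta\in\mcZ_1\cap\mcZ_2$ with a single group $B$ of coinciding markings, of one of the two types in Lemma~\ref{lemma:strata}. Denote its curve by $C$.

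For $s=1,2$, take an arc in $\mcZ$ that is centered at $\zeta$ and whose generic point lies in $\mcZ^\circ$ and maps to $\mcT_s$. Since $\mcT$ is proper, after a finite base change the arc has a limit $\zeta_s\in\mcT_s$. The stable curve of $\zeta_s$ consists of $C$ and a rational tree, which carries the markings from $B$ and is attached at their common position. Away from the markings, the connection along the whole arc is the canonical connection of $\Phi^*M^{-1}$. So the connection of $\zeta_s$ on $C$ is the one defined by $\zeta$. Its label at the node is the remainder of $a_B$ modulo $p$, and this determines the label at the other branch. We claim that the tree and its connection are determined too.

If $|B|=2$, the tree is a line with three special points, and there is nothing to prove. Suppose that $B=\{i,j,l\}$, with $j,l\in J$ and $a_B=p$. Then the tree is a point of $\mcT_{0,4}(a_j,a_l,p-2,a_i)$. This space has dimension $0$, so the tree is a smooth line. Place its special points at $1,t,0,\infty$. The differential
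$$
z^{p-2}(z-1)^{a_j}(z-t)^{a_l}dz
$$
is exact, so the coefficient of $z^{p-1}$ vanishes. This says that $a_j+a_l/t=0$. As $a_j\ne 0$ in $k$, there is only one possible value of $t$, which proves the claim.

Thus $\zeta_1$ and $\zeta_2$ are isomorphic. This contradicts $\mcT_1\cap\mcT_2=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{proposition:class},
$$
F_{g,\ba}(t_1,\ldots,t_n)=\frac{1}{p^cd!}\int_{\mcT_{g,n}(\ba)}\Big(\sum_{i=1}^nt_i\rho^*\psi_i\Big)^d.
$$
By Proposition~\ref{proposition:smooth} and Theorem~\ref{theorem:irreducible}, the coarse moduli space of $\mcT_{g,n}(\ba)$ is an irreducible variety of dimension $d$. It is finite over the coarse space of $\oM_{g,n}$, and hence projective. Passing to it multiplies the integral by a positive constant. The classes $\psi_i$ are nef in every characteristic~\cite[Section 4]{Kee99}, and so are their pullbacks. It remains to apply Theorem~\ref{theorem:volume}.
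\end{proof}

\begin{remark}
Some condition on the labels is necessary in Theorem~\ref{theorem:irreducible}. For $p\ge 5$ the differential $z^{p-3}(z-1)^2(z-t)^2dz$ is exact if and only if $t^2+4t+1=0$. So $\mcT_{0,4}(2,2,p-3,p-3)$ consists of two points. Here $J=\{1,2\}$ satisfies $|J|>c+g$ and the first inequality in~\eqref{eq:light}, while the sums in the second inequality are equal to $p+1$.
\end{remark}

\begin{thebibliography}{LWX26}

\bibitem[BH20]{BH20} P. Br\"and\'en, J. Huh, {\it Lorentzian polynomials}, Annals of Mathematics 192 (2020), 821--891.

\bibitem[EGA3]{EGA3} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publications Math\'ematiques de l'IH\'ES 17 (1963).

\bibitem[FH79]{FH79} W. Fulton, J. Hansen, {\it A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Annals of Mathematics 110 (1979), 159--166.

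\bibitem[Har62]{Har62} R. Hartshorne, {\it Complete intersections and connectedness}, American Journal of Mathematics 84 (1962), 497--508.

\bibitem[Has26]{Has26} B. Hashemi, {\it Lorentzian polynomials from tautological intersections on moduli spaces of curves}, arXiv:2612.26722.

\bibitem[Jou83]{Jou83} J.-P. Jouanolou, {\it Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[Kat70]{Kat70} N. Katz, {\it Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publications Math\'ematiques de l'IH\'ES 39 (1970), 175--232.

\bibitem[Kee99]{Kee99} S. Keel, {\it Basepoint freeness for nef and big line bundles in positive characteristic}, Annals of Mathematics 149 (1999), 253--286.

\bibitem[LVX17]{LVX17} K. Liu, R. Vakil, H. Xu, {\it Formal pseudodifferential operators and Witten's $r$-spin numbers}, Journal f\"ur die reine und angewandte Mathematik 728 (2017), 1--33.

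\bibitem[LWX26]{LWX26} K. Liu, K. Wei, H. Xu, {\it Two conjectures on Lorentzian polynomial and balancing inequality for Witten $r$-spin numbers}, arXiv:2612.38730.

\bibitem[Moc99]{Moc99} S. Mochizuki, {\it Foundations of $p$-adic Teichm\"uller theory}, AMS/IP Studies in Advanced Mathematics 11, 1999.

\bibitem[PPZ15]{PPZ15} R. Pandharipande, A. Pixton, D. Zvonkine, {\it Relations on $\oM_{g,n}$ via $3$-spin structures}, Journal of the American Mathematical Society 28 (2015), 279--309.

\bibitem[Sch25]{Sch25} J. Schmitt, {\it Extremal descendant integrals on moduli spaces of curves: an inequality discovered and proved in collaboration with AI}, preprint, 2025.

\bibitem[Tan72]{Tan72} H. Tango, {\it On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Mathematical Journal 48 (1972), 73--89.

\bibitem[Tel12]{Tel12} C. Teleman, {\it The structure of 2D semi-simple field theories}, Inventiones Mathematicae 188 (2012), 525--588.

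\bibitem[Wak20]{Wak20} Y. Wakabayashi, {\it Moduli of Tango structures and dormant Miura opers}, Moscow Mathematical Journal 20 (2020), 575--636.

\bibitem[Wit93]{Wit93} E. Witten, {\it Algebraic geometry associated with matrix models of two-dimensional gravity}, in: Topological methods in modern mathematics (Stony Brook, 1991), Publish or Perish, 1993, 235--269.

\end{thebibliography}

\end{document}
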